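# Random Networks Without Short Cycles at and Beyond the Critical Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix an odd integer $k\ge5$. Random greedy constructions of graphs with no cycle of length at most $k$ stop near the critical density of $n^{1+1/(k-1)}$ edges. We show that uniform generation is possible polynomially far beyond it. For $C(n^k\log n)^{1/(k-1)}\le m\le\varepsilon n^{1+1/(k-2)}$, almost all such graphs with $m$ edges are bipartite, and we sample them almost uniformly in polynomial time. We also locate the point where bipartite structure appears. For every constant $c$ we determine the logarithmic asymptotics of the probability that $G(n,cn^{-(k-2)/(k-1)})$ has no $k$-cycle, or no cycle of length at most $k$. There is exactly one phase transition, and it is of first order. With a fixed number of edges, in contrast, there are at least two transitions when $k\ge15$.

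*Key words:* network models, girth, random generation, phase transitions

## 1. Introduction

Random networks with a forbidden substructure serve as null models in statistics and as the graphs underlying low density parity check codes. In both uses one needs to generate a typical member of the constrained family. This is difficult when the constraint is so unlikely that it reshapes the whole network.

Bayati, Montanari and Saberi (2008) took graphs with no cycle of length at most $k$ as a test case. Their sequential algorithm, RandGraph, is asymptotically uniform for $m=O(n^{1+\alpha})$ edges when $\alpha<1/[2k(k+3)]$. It rests on a Poisson approximation that treats the graph as having no global structure. That picture comes under strain at the *critical density* $m\asymp n^{1+1/(k-1)}$, where an unconstrained random graph has about as many $k$-cycles as edges.

This paper studies what happens at the critical density and above it. Throughout, $k\ge5$ is a fixed odd integer.

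### 1.1. Contributions

We first give an algorithm, SplitGraph, that generates an almost uniform graph with no cycle of length at most $k$. Its range starts a logarithmic factor above the critical density and ends at $\varepsilon n^{1+1/(k-2)}$ edges (Theorem 1). For $k=5$, RandGraph is guaranteed below $n^{1+1/80}$ edges, greedy processes stop near $n^{5/4}$, and SplitGraph reaches $\varepsilon n^{4/3}$.

Next we solve the critical window in $G(n,p)$ (Theorem 2). We compute the large deviation rate for every constant and show that it has a single singularity. There the number of edges more than doubles, and a typical $C_k$-free graph changes from quasirandom to nearly bipartite.

Finally, in $G(n,m)$ we compute the rate outside an explicit interval, and prove that it has at least two singularities when $k\ge15$ (Theorem 3).

Jenssen, Perkins, Potukuchi and Simkin (2026a) posed the problem of showing that the $H$-free rate functions of $G(n,p)$ and $G(n,m)$ each have a unique singularity, and of locating it. Theorem 2 solves the $G(n,p)$ problem for every odd cycle longer than the triangle. Theorem 3 shows that the $G(n,m)$ assertion is false.

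We do not give a sampler inside the critical window, and we do not determine the $G(n,m)$ rate inside the exceptional interval.

### 1.2. Organization of the Paper

Earlier work is reviewed in §2. The algorithm and theorems are in §3, and §4 explains the ideas. The three theorems are proved in §5, §6 and §7. In §8 we compare them with the $C_k$-free process. The appendices contain auxiliary proofs and a table of notation.

## 2. Related Literature

For triangles, Jenssen et al. (2024a) gave samplers for $p\le cn^{-1/2}$ with $c<1/\sqrt2$ and for $p\ge Cn^{-1/2}$ with $C$ large. Their high-density sampler chooses a partition first, and so does ours. Our mixing estimate adapts their low-density coupling. For $k\ge5$ we know of no earlier sampler above the critical density.

Osthus, Prömel and Taraz (2003) found the density above which almost all $C_k$-free graphs are bipartite. This does not imply Theorem 1, because forbidding the short even cycles as well leaves an exponentially small fraction of those graphs. We follow them, and Balogh, Morris, Samotij and Warnke (2016), in treating low- and high-degree defects separately. The even cycles are handled by a conditional Janson inequality, proved by the method of Boppana and Spencer (1989).

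Inside the critical window, Jenssen et al. (2024b, 2026a) computed the rate function for small constants and proved that some transition occurs. Kwan and Pham (2026) and Jenssen et al. (2026b) then reduced the rate function for every constant to a variational problem over graphons. Theorem 2 starts from this reduction. Kwan and Pham solved the problem for triangles, where the transition is at $c\approx4.341$. Related lower tail problems are studied by Zhao (2017), Chin (2026), and Huang and Li (2026). To our knowledge the problem had not been solved for any longer odd cycle.

Our solution borrows two known tools. One is the reweighting of vertices, a form of Zykov symmetrization. The other is the concavity of entropy as a function of elementary symmetric polynomials; see Jozsa and Mitchison (2015).

## 3. Algorithm SplitGraph and Main Results

Let $\mathbb G_{n,m,k}$ be the set of graphs on $[n]$ with $m$ edges and girth greater than $k$. Write $e(G)$ for the number of edges of $G$. An ordered partition $\Pi=(V_1,V_2)$ of $[n]$ is *balanced* if both sides have at least $0.4n$ vertices.

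The subroutine $\mathrm{Glauber}(\Pi,\lambda)$ starts from the empty graph and makes $n^3$ steps. Each step picks a uniform pair in $V_1\times V_2$ and deletes it if present. Then, with probability $\lambda/(1+\lambda)$, it inserts the pair unless this would create a cycle of length at most $k$.

Fix an accuracy parameter $K\ge1$. Put $\lambda_j=n^{-K-2}(1+n^{-2})^j$ for those $j\ge0$ with $\lambda_j\le11m/n^2$.

> **Algorithm SplitGraph.**
>
> 1. For each balanced partition $\Pi_s=([s],[n]\setminus[s])$ and each $j$, run $\mathrm{Glauber}(\Pi_s,\lambda_j)$ independently $\lceil n^{2K+10}\rceil$ times. Let $r_j$ be the average of $(1+n^{-2})^{e(G)}$ over the outputs, and $f_j$ the fraction with exactly $m$ edges. Choose $j=j(s)$ to maximize $f_j$, and set $\hat N_s=f_j\lambda_j^{-m}\prod_{i<j}r_i$.
> 2. Choose $s$ with probability proportional to $\binom ns\hat N_s$.
> 3. Run $\mathrm{Glauber}(\Pi_s,\lambda_{j(s)})$ up to $n^4$ times. Return the first output with $m$ edges, after a uniformly random relabelling of its vertices.
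>
> If step 2 or 3 cannot be completed, return FAIL.

**Theorem 1.** *There are constants $\varepsilon=\varepsilon(k)>0$ and $C=C(k,K)$ such that the following holds whenever*
$$C(n^k\log n)^{1/(k-1)}\le m\le\varepsilon n^{1+1/(k-2)}.$$
*All but an $O(n^{-K})$ fraction of $\mathbb G_{n,m,k}$ is bipartite. SplitGraph runs in time $n^{O(K)}$, and its output is within total variation distance $O(n^{-K})$ of the uniform distribution on $\mathbb G_{n,m,k}$.*

To describe the critical window, set
$$M=\tfrac12n^{k/(k-1)},\qquad a=1-1/k.$$
Let $\mathcal P$ be either of the properties "contains no $k$-cycle" and "has girth greater than $k$".

For $c>0$, let $x_c$ be the positive solution of $x=ce^{-x^{k-1}}$, and put
$$\Phi_0(c)=x_c+ax_c^k.$$
Define $c_0$ by $x_{c_0}^{k-1}=1.47$ if $k=5$, and by $x_{c_0}^{k-1}=1.53$ if $k\ge7$. For $c\ge c_0$, Lemma 6 will show that the system
$$\rho(1-\theta)=c\,e^{-\rho^{k-1}(1+\theta^{k-1})},\qquad \rho(1+\theta)=c\,e^{-\rho^{k-1}(1-\theta^{k-1})}\tag{1}$$
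has exactly one solution $(\rho_c,\theta_c)$ with $\rho(1-\theta)\le c\delta$, where $\delta=\exp(-2c^{3(k-1)/8})<10^{-9}$. Put
$$\Phi_1(c)=\rho_c+a\rho_c^k(1-\theta_c^k).$$
Let $W_c$ be the function on $[0,1]^2$ that equals $\rho_c(1-\theta_c)$ when both coordinates lie in the same half of $[0,1]$, and $\rho_c(1+\theta_c)$ otherwise. Finally, let $y_k$ be the positive root of $e^y=2(1+ay)$.

**Theorem 2.** *There is a constant $c^*>c_0$, within $10^{-6}$ of $y_k^{1/(k-1)}e^{y_k}$, such that for every $c>0$ and $p=cn^{-(k-2)/(k-1)}$,*
$$\lim_{n\to\infty}\frac1M\log\mathbb P\big(G(n,p)\in\mathcal P\big)=\begin{cases}\Phi_0(c)-c,&c\le c^*,\\ \Phi_1(c)-c,&c\ge c^*.\end{cases}$$
*The limit is analytic except at $c^*$, where its derivative jumps. Conditioned on $\mathcal P$, with high probability the graph has $(x_c+o(1))M$ edges if $c<c^*$, and $(\rho_c+o(1))M$ edges if $c>c^*$. Conditioned on having no $k$-cycle, its adjacency matrix times $c/p$ converges in probability, in cut distance, to the constant $x_c$ if $c<c^*$ and to $W_c$ if $c>c^*$.*

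Numerically, $c^*\approx4.795$ for $k=5$, $c^*\approx4.966$ for $k=7$, and $c^*$ tends to about $5.357$ as $k\to\infty$.

For the last result, let $m=\lfloor bM\rfloor$ and define
$$I(b)=\limsup_{n\to\infty}\,-\frac1m\log\mathbb P\big(G(n,m)\in\mathcal P\big),\qquad\gamma=\frac{b^{k-1}}k.$$
Write $H(q)=-q\log q-(1-q)\log(1-q)$.

**Theorem 3.** *(a) If $b<x_{c^*}$, then $I(b)=\gamma$. If $b>\rho_{c^*}$, then*
$$I(b)=\log2-H\Big(\frac{1-\theta}2\Big)+\gamma(1-\theta^k),\tag{2}$$
*where $\theta$ is the largest root in $(0,1)$ of $\operatorname{artanh}\theta=(b\theta)^{k-1}$. In both cases the upper limit is a limit.*

*(b) If $k\ge15$, then $I$ fails to be analytic at two or more points of $(0,\infty)$.*

## 4. The Intuition Behind the Results

In an unstructured graph of average degree $d$, two vertices are joined by about $d^{k-1}/n$ paths of length $k-1$. Avoiding $k$-cycles therefore costs order $d^{k-1}/n$ units of entropy per edge. Being bipartite costs only $\log2$ per edge, and it removes every odd cycle. What remains is to avoid even cycles of length at most $k-1$, which is a weak constraint while $d^{k-2}/n$ is small. So once SplitGraph has chosen the partition, a local Markov chain can do the rest.

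In the critical window these two strategies compete with all other global structures. We rule out the others by an inequality saying that a structure with little relative entropy must contain many odd closed walks. The inequality loses a factor for each low-degree vertex on a walk. In $G(n,p)$, optimality under reweighting of the vertices bounds the degrees from below, and this controls the loss.

With a fixed number of edges, uneven degrees really do help. Moving a few edges into a small, relatively dense bipartite component lowers the degrees everywhere else. The number of $k$-cycles falls by the $k$-th power of that reduction, which explains Theorem 3(b).

## 5. Analysis of SplitGraph and Proof of Theorem 1

In this section a graph has *weight* $\lambda^{e(G)}$, and
$$p=\frac\lambda{1+\lambda},\qquad d=np,\qquad\Lambda=\frac{d^{k-1}}n.$$
For a pair $\Pi=(V_1,V_2)$ of disjoint sets, consider the subgraphs of $V_1\times V_2$ with girth greater than $k$. Let $Z_\Pi$ be their total weight, $\mathbb P_\Pi$ the distribution proportional to weight, and $N_\Pi$ the number of them with $m$ edges. An edge inside $V_1$ or $V_2$ is *uncut*.

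The positive constants $\eta,\kappa,\varepsilon_0$ are small and $C_0$ is large. They depend only on $k$, and $n$ is large. The main estimate is the following.

**Lemma 1.** *Suppose $\Lambda\ge C_0\log n$, $d^{k-2}\le\varepsilon_0n$, and $\Pi$ is balanced. The graphs of girth greater than $k$ for which $\Pi$ is a maximum cut, with between $1$ and $\eta nd$ uncut edges, have total weight at most $e^{-\kappa\Lambda/5}Z_\Pi$.*

It rests on a conditional form of Janson's inequality.

**Lemma 2.** *Suppose $d\ge1$, $d^{k-2}\le\varepsilon_0n$, and both sides of $\Pi$ have at least $n/3$ vertices. Let $1\le\ell\le k-1$. Let $R$ be a graph on $V_1\cup V_2$ of maximum degree at most $\Delta$, whose edges all cross $\Pi$ if $\ell$ is odd and are all uncut if $\ell$ is even. Then*
$$\mathbb P_\Pi(\text{no pair in }R\text{ is joined by a path of length }\ell)\le\exp\Big(-\kappa\,e(R)\min\Big\{\frac{d^\ell}n,\frac d\Delta\Big\}\Big).$$

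The next two lemmas are proved in Appendix A.

**Lemma 3.** *For every $\eta>0$ there is $\eta'>0$ with the following property. If $n^{k/(k-1)}\ll m\ll n^2$, then all but $e^{-\eta'm}\binom{\lfloor n^2/4\rfloor}m$ of the $C_k$-free graphs with $m$ edges have a balanced maximum cut with at most $\eta m$ uncut edges.*

**Lemma 4.** *Let $m$ be as in Theorem 1, with $\varepsilon$ small, and let $\Pi$ be balanced.*

*(a) For $\lambda\le11m/n^2$, after $n^3$ steps from any initial state, the Glauber chain is within total variation distance $e^{-\Omega(m/n)}$ of $\mathbb P_\Pi$.*

*(b) For some $\lambda$ with $3m/n\le d\le10m/n$, we have $\mathbb P_\Pi(e(G)=m)\ge1/(5n^3)$. Moreover, $N_\Pi\ge e^{-O(\varepsilon m)}\binom{|V_1||V_2|}m$.*

*Proof of Theorem 1.* Let $\mathcal S$ be the set of pairs $(\Pi,G)$ in which $\Pi$ is balanced and $G\in\mathbb G_{n,m,k}$ has no uncut edge. Thus $|\mathcal S|=\sum_\Pi N_\Pi$.

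For each balanced $\Pi$, use the value of $\lambda$ from Lemma 4(b). Then $\Lambda\ge C^{k-1}\log n$ and $Z_\Pi\le5n^3\lambda^mN_\Pi$. By Lemma 1, the number of graphs in $\mathbb G_{n,m,k}$ for which $\Pi$ is a maximum cut with between $1$ and $\eta m$ uncut edges is at most
$$5n^3e^{-\kappa\Lambda/5}N_\Pi\le n^{-K}N_\Pi,$$
provided $C$ is large. If $\varepsilon$ is small, Lemma 4(b) shows that the exceptional graphs of Lemma 3 number at most $e^{-\eta'm/2}|\mathcal S|$. So only $O(n^{-K})|\mathcal S|$ graphs in $\mathbb G_{n,m,k}$ occur in no pair of $\mathcal S$.

A set of $j\le n/2$ vertices is joined to its complement by at least $0.4nj-j^2/2\ge0.15nj$ pairs of $V_1\times V_2$. Lemma 2 with $\ell=1$ and a union bound give $\mathbb P_\Pi(G\text{ is disconnected})\le e^{-\Omega(d)}$. Hence $G$ is connected in all but an $O(n^{-K})$ fraction of $\mathcal S$. A connected graph that occurs in $\mathcal S$ occurs exactly twice. This proves the assertion about bipartiteness. It also shows that the graph in a uniform element of $\mathcal S$ is within $O(n^{-K})$ of uniform on $\mathbb G_{n,m,k}$.

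It remains to check that SplitGraph samples $\mathcal S$. By Lemma 4(a), all its calls to Glauber may be treated as exact. By Hoeffding's inequality, every $r_j$ and $f_j$ is within $n^{-K-4}$ of its mean, except with exponentially small probability. The means are
$$\frac{Z_{\Pi_s}(\lambda_{j+1})}{Z_{\Pi_s}(\lambda_j)}\in[1,2]\qquad\text{and}\qquad\frac{N_{\Pi_s}\lambda_j^m}{Z_{\Pi_s}(\lambda_j)}.$$
Changing $\lambda$ by a factor of at most $1+n^{-2}$ changes probabilities by a factor less than $2$. So Lemma 4(b) gives $f_{j(s)}\ge1/(11n^3)$. There are $O(n^2\log n)$ values of $j$, and $Z_{\Pi_s}(\lambda_0)=1+O(n^{-K})$. Therefore $\hat N_s=(1+O(n^{-K}))N_{\Pi_s}$.

Step 3 fails with probability $e^{-\Omega(n)}$, and otherwise its graph is uniform among those counted by $N_{\Pi_s}$. Each Glauber step needs one breadth-first search, which gives the running time. $\square$

### 5.1. The Weight of Uncut Edges: Proof of Lemma 1

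Choose small constants $\beta$, $\zeta$, $\eta$ in this order. For a graph $G$ counted by the lemma, let $X$ be the set of vertices with at least $\beta d$ neighbours on their own side, and put $x=|X|\le2\eta n/\beta$. As $\Pi$ is a maximum cut, each vertex of $X$ also has at least $\beta d$ neighbours on the other side.

Split $G$ into the graph $J$ of edges meeting $X$, the graph $F$ of other uncut edges, and the graph $G'$ of other crossing edges. At least one of $X$ and $F$ is nonempty. Let $\Pi'$ be $\Pi$ with $X$ removed; its sides have at least $n/3$ vertices.

Let $P_F$ and $P_J$ be the probabilities, for $G'$ drawn from $\mathbb P_{\Pi'}$, that $G'\cup F$ and $G'\cup J$ have girth greater than $k$. Given $X,J,F$, the possible $G'$ have total weight at most
$$Z_{\Pi'}\min\{P_F,P_J\}\le Z_\Pi\sqrt{P_FP_J}.$$

*Step 1: Summing over $F$.* Put $\Delta=\lfloor n/d^{k-2}\rfloor$, so that $\Lambda\le d/\Delta\le2\Lambda$. Let $F'$ be a maximal subgraph of $F$ with maximum degree at most $\Delta$, and let $j=e(F')$. Lemma 2 with $\ell=k-1$ gives $P_F\le e^{-\kappa\Lambda j}$.

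Every edge of $F\setminus F'$ meets one of the at most $2j/\Delta$ vertices of degree $\Delta$ in $F'$. Each of these has degree less than $\beta d$ in $F$, and $\sum_{i\le\beta d}\binom ni\lambda^i\le(2e/\beta)^{\beta d}$. So the choices of $F\setminus F'$ have total weight at most
$$(2e/\beta)^{4\beta\Lambda j}\le e^{\kappa\Lambda j/8}$$
when $\beta$ is small. The choices of $F'$ have weight at most $n^{2j}\le e^{\kappa\Lambda j/8}$ when $C_0$ is large. Hence
$$\sum_{F\ne\emptyset}\lambda^{e(F)}\sqrt{P_F}\le2e^{-\kappa\Lambda/4}.\tag{3}$$

*Step 2: Summing over $J$.* Suppose $x\ge1$. All possible $J$ together have weight at most $(1+\lambda)^{nx}\le e^{2dx}$. Call a vertex outside $X$ *heavy* if it has more than $\zeta d$ neighbours in $X$. Call $J$ *spread* if at most $\beta dx/8$ of its edges lie inside $X$ or meet a heavy vertex.

If $J$ is not spread, there is a set $T$ of at most $\lceil x/\zeta\rceil$ vertices such that at least $\beta dx/8$ edges of $J$ lie in $X\cup T$. Indeed, take all the heavy vertices, or $\lceil x/\zeta\rceil$ of them if there are more. When pairs are present independently with probability $p$, the expected number of such edges for a given $T$ is at most $3x^2p/\zeta\le6\eta dx/(\beta\zeta)$. For small $\eta$, Chernoff's bound gives probability at most $e^{-5dx}$. There are $e^{o(dx)}$ choices of $T$. So the graphs $J$ that are not spread have weight at most $e^{-2dx}$.

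If $J$ is spread, at least $x/2$ vertices $v\in X$ have sets $N_1(v)\subseteq V_1\setminus X$ and $N_2(v)\subseteq V_2\setminus X$ of $\lceil\beta d/2\rceil$ neighbours that are not heavy. Let $R$ be the union of the sets $N_1(v)\times N_2(v)$. We may assume that $J$ has no 4-cycle, since otherwise $P_J=0$. The union is then disjoint, so $e(R)\ge\beta^2d^2x/8$. Also, $R$ has maximum degree at most $\zeta\beta d^2$.

A path of length $k-2$ in $G'$ joining a pair of $R$ would close a $k$-cycle. By Lemma 2,
$$P_J\le\exp\Big(-\frac{\kappa\beta^2dx}8\min\Big\{\Lambda,\frac1{\zeta\beta}\Big\}\Big)\le e^{-8dx}$$
for small $\zeta$. Combining the two cases,
$$\sum_J\lambda^{e(J)}\sqrt{P_J}\le2e^{-2dx}.\tag{4}$$

*Step 3: Summing over $X$.* By (3), (4) and $\Lambda\le d$, the total weight divided by $Z_\Pi$ is at most
$$2e^{-\kappa\Lambda/4}+\sum_{x\ge1}4n^xe^{-2dx}\le e^{-\kappa\Lambda/5}.\qquad\square$$

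### 5.2. A Conditional Janson Inequality: Proof of Lemma 2

Include each pair of $V_1\times V_2$ independently with probability $p$. Let $\mathcal A$ be the event that there is no cycle of length at most $k-1$. Since $k$ is odd, $\mathbb P_\Pi=\mathbb P(\,\cdot\mid\mathcal A)$. List the paths $P_1,P_2,\ldots$ of length $\ell$ in $V_1\times V_2$ that join a pair of $R$, and let $B_i$ be the event that $P_i$ is present. Then $S:=\sum_i\mathbb P(B_i)=\Omega(e(R)d^\ell/n)$.

Fix $i$. The edges of another path or cycle that lie outside $P_i$ form segments whose interiors avoid $P_i$. Given its ends, a segment of length $j$ has expected count at most $d^j/n$. This gives two bounds, conditional on $B_i$.

- The expected number of cycles of length at most $k-1$ sharing an edge with $P_i$ is $O(d^{k-2}/n)$, which is at most $1/2$.
- The expected number of other listed paths sharing an edge with $P_i$ is at most $D=O(\Delta d^{\ell-1}/n)$. Indeed, if zero, one or two ends of the path lie off $P_i$, there are $O(1)$, $O(\Delta)$ or $O(n\Delta)$ choices for its ends. In these cases it has at least one, one or two segments, of total length at most $\ell-1$.

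Write $\mathcal A\cap\bigcap_{j<i}B_j^c=\mathcal D_0\cap\mathcal D_1$, where $\mathcal D_1$ forbids the paths and cycles sharing an edge with $P_i$, and $\mathcal D_0$ forbids the rest. Both events are decreasing, and $\mathcal D_0$ is independent of $B_i$. Harris's inequality gives
$$\mathbb P(B_i\mid\mathcal D_0\cap\mathcal D_1)\ge\mathbb P(B_i)\,\mathbb P(\mathcal D_1\mid B_i\cap\mathcal D_0)\ge\tfrac12\mathbb P(B_i)-\sum_{j\sim i}\mathbb P(B_i\cap B_j),$$
where $j\sim i$ means that the paths are distinct and share an edge. Therefore
$$\log\mathbb P_\Pi\Big(\bigcap_iB_i^c\Big)\le-\tfrac12\sum_i\mathbb P(B_i)+\sum_i\sum_{j\sim i}\mathbb P(B_i\cap B_j).$$
The same bound holds with the sums restricted to any sublist. Keeping each path independently with probability $\pi=\min\{1,1/(4D)\}$ makes the expected right side at most $-\pi S/2+\pi^2SD\le-\pi S/4$. Some sublist does at least this well. $\square$

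## 6. The Critical Window and Proof of Theorem 2

A *kernel* is a symmetric measurable function $W:[0,1]^2\to[0,c]$, which we also regard as an integral operator. Write $W^{(j)}$ for the kernel of its $j$-th power, and put
$$d(v)=\int W(v,v')\,dv',\qquad t(v)=\int W(v,v')W^{(k-1)}(v,v')\,dv'.$$
Let $\rho=\int d(v)\,dv$ and $t=\int t(v)\,dv=\operatorname{tr}W^k$. Define
$$\Phi_c(W)=\iint s(W)-\frac tk,\qquad s(w)=w\log\frac cw+w.$$
A maximizer exists by compactness and upper semicontinuity in the cut metric (Chatterjee and Varadhan 2011). Statements about points hold almost everywhere. We use the following theorem, rescaled to our notation.

**Proposition 1** (Jenssen et al. 2026b, Theorem 7.1, with $H=C_k$). *For $c>0$ and $p=cn^{-(k-2)/(k-1)}$,*
$$\frac1M\log\mathbb P\big(G(n,p)\text{ has no }k\text{-cycle}\big)\to\max_W\Phi_c(W)-c.$$
*With high probability, the adjacency matrix of the conditioned graph, times $c/p$, is within cut distance $o(1)$ of a maximizer.*

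Our main lemma identifies the maximizers.

**Lemma 5.** *For $c\ge c_0$, every maximizer of $\Phi_c$ is the constant $x_c$ or a measure-preserving relabelling of $W_c$.*

The next two lemmas are proved in Appendix A. Put $\Gamma=c^{k-1}$ and $L=(k-1)\Gamma$, so that $\delta=\exp(-2\Gamma^{3/8})$.

**Lemma 6.** *Let $c\ge c_0$. Then $\Gamma\ge525$, $\delta<10^{-9}$ and $L^2\delta<0.01$. Split $[0,1]$ into two sides with measures in $[0.48,0.52]$, and consider symmetric functions $w:[0,1]^2\to[0,1]$.*

*(a) If every row of $w$ averages at least $0.85$ over the opposite side, then $\exp(-\Gamma w^{(k-1)})<\delta$ on same-side pairs.*

*(b) The equation $w=\exp(-\Gamma w^{(k-1)})$ has exactly one solution that is at most $\delta$ on same-side pairs. It is constant on each of the four blocks, and at least $0.99$ across.*

*(c) For equal sides this solution is $W_c/c$, and it is analytic in $c$.*

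**Lemma 7.** *Let $0<q\le1/2$, $E=\log2-H(q)$ and $\mu=4q(1-q)$.*

*(a) If $f,g$ are bounded densities on a probability space with $\int f\log f\le E$ and $\int g\log g\le E$, then $\int fg\ge\mu$.*

*(b) We have $\mu\ge1-2E+\frac23E^2$, and $\ell(q):=\mu/H(q)$ is increasing in $q$.*

*Proof of Theorem 2.* We have $\Phi_c(x_c)=\Phi_0(c)$ and $\Phi_c(W_c)=\Phi_1(c)$. By Lemma 5, $\max\Phi_c=\max\{\Phi_0,\Phi_1\}$ for $c\ge c_0$. Both kernels are stationary points of $\Phi_c$, so in this range
$$c\,\Phi_0'(c)=x_c<0.23c,\qquad c\,\Phi_1'(c)=\rho_c>0.49c.$$
With $y=x_c^{k-1}$ we have $\Phi_0/c=e^{-y}(1+ay)$. This decreases to $0$ and exceeds $0.5003$ at $c_0$. Also $\Phi_1/c\le\frac12(1+\delta+\delta\log\frac1\delta)<\frac12+2\cdot10^{-8}$, while the complete bipartite kernel shows that $\max\Phi_c\ge c/2$.

Thus $\Phi_0$ and $\Phi_1$ cross exactly once, at some $c^*>c_0$, and with different slopes. At the crossing, $\frac12\le e^{-y}(1+ay)<\frac12+2\cdot10^{-8}$. This gives the stated location of $c^*$.

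Now let $c<c_0$ and $x=x_c$. For any kernel, $\Phi_0(c)-\Phi_c(W)=D_1+D_2$, where
$$D_1=\iint\Big(W\log\frac Wx-W+x\Big),\qquad D_2=\frac{t-x^k}k-x^{k-1}(\rho-x).$$
Multiply $W$ and $x$ by $\alpha=x_{c_0}/x>1$. Since the constant is optimal at $c_0$, we get $\alpha D_1+\alpha^kD_2\ge0$. Hence $D_1+D_2\ge(1-\alpha^{1-k})D_1$, which is positive unless $W=x$. So the constant is the only maximizer for all $c<c^*$.

Proposition 1 now gives the rate and the cut convergence for $C_k$-free graphs. The expected number of shorter cycles is $O(n)$. By Harris's inequality, forbidding them too costs at most a factor $e^{O(n)}=e^{o(M)}$, so both properties have the same rate.

Finally, with $\lambda=p/(1-p)$, we have $\sum_{G\in\mathcal P}\lambda^{e(G)}=\exp(M\max\Phi_c+o(M))$. Ratios of these sums at nearby values of $c$ are exponential moments of $e(G)$. By Markov's inequality, for $c\ne c^*$ the ratio $e(G)/M$ concentrates at the derivative of $\max\Phi_c$ with respect to $\log c$. $\square$

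### 6.1. Finding the Maximizers: Proof of Lemma 5

Let $W$ be a maximizer, and put $u=t/\rho$. Steps 1–4 show that $W$ is constant or $u\le0.03$. Step 5 shows that in the second case $W=W_c$.

*Step 1: Optimality conditions.* Moving from $W$ towards another kernel $V$, and using the concavity of $s$, shows that $V=W$ maximizes $\iint\big(s(V)-VW^{(k-1)}\big)$. Hence
$$W=c\exp(-W^{(k-1)}).\tag{5}$$
A constant maximizer must therefore be $x_c$. Assume from now on that $W$ is not constant.

By (5), $t(v)=\int W\log(c/W)\,dv'$, so $0<t(v)\le c/e$ and $\Phi_c(W)=\rho(1+au)$.

Next replace Lebesgue measure by $(1+\epsilon g(v))\,dv$, where $g$ is bounded with mean zero. The result is isomorphic to another kernel. The derivative of $\Phi_c$ at $\epsilon=0$ is $\int g(v)(2d(v)+t(v))\,dv$, and it must vanish. Thus
$$2d(v)+t(v)=\rho(2+u)\quad\text{for all }v.\tag{6}$$

Let $E=\iint(W/\rho)\log(W/\rho)=\log(c/\rho)-u$, which is positive. Since $\Phi_c(W)\ge c/2$,
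$$c/\rho\le2(1+au).\tag{7}$$
We may therefore define $q\in(0,\frac12)$ by $E=\log2-H(q)$. Put $\mu=4q(1-q)$. By (7) and the inequality $\log(1+z)\le z-3z^2/(6+4z)$ for $z\ge0$,
$$H(q)\ge u-\log(1+au)\ge\frac uk+\frac{3a^2u^2}{6+4au}.\tag{8}$$

The symmetric function $T=W\log(c/W)$ takes values in $[0,c/e]$ and has row means $t(v)$. Expanding $\iint(T(v,v')-t(v)-t(v')+t)^2\ge0$ gives
$$\int t(v)^2\,dv\le\frac t2\Big(t+\frac ce\Big).\tag{9}$$

*Step 2: Small entropy forces odd cycles.* Let $X_0,X_1,\ldots$ be the stationary Markov chain with transition density $W(v,v')/d(v)$. The pair $(X_0,X_1)$ has density $W/\rho$. The pair $(X_0,X_{k-1})$ has density $Q/\rho$, where
$$Q(v_0,v_{k-1})=\int\prod_{i=0}^{k-2}W(v_i,v_{i+1})\prod_{i=1}^{k-2}\frac{dv_i}{d(v_i)}.$$
The two pairs have the same marginals. By the data processing inequality, the second has no more mutual information than the first, so $\iint(Q/\rho)\log(Q/\rho)\le E$.

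Apply Lemma 7(a) to $W/\rho$ and $Q/\rho$. Then apply the arithmetic-geometric mean inequality to $\prod d(v_i)^{-1}$. This yields the central inequality
$$\rho^2\mu\le\iint WQ\le\int t(v)\,d(v)^{2-k}\,dv.\tag{10}$$

*Step 3: Excluding kernels near the constant.* Put $y=\min\{x_c^{k-1},y_k\}$ and $\xi=ce^{-y}$. Then $\xi^{k-1}\ge y$. Comparison with the constant or the complete bipartite kernel gives $\rho(1+au)\ge\xi(1+ay)$.

Let $B=y+1/a$, and define $\sigma<1$ by $u=y-B\sigma$. Equivalently, $1-\sigma=(1+au)/(1+ay)$. Then
$$\rho\ge\frac\xi{1-\sigma},\qquad E\le B\sigma+\log(1-\sigma).\tag{11}$$
In particular $0<E\le(B-1)\sigma$, so $\sigma>0$.

By (6), Jensen's inequality, and the tangent line at $\xi$,
$$\rho(2+u)\le d(v)\Big(2+\log\frac c{d(v)}\Big)\le\xi(2+y)+(1+y)(d(v)-\xi).$$
Together with (11), this bounds every degree from below:
$$d(v)\ge\xi\Big(1+\frac{\nu\sigma}{1-\sigma}\Big),\qquad\nu=\frac{k-2}{(k-1)(1+y)}.$$
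Substituting in (10) and using Bernoulli's inequality gives
$$\mu\le\frac uy(1-\sigma)\Big(1+\frac{\nu\sigma}{1-\sigma}\Big)^{2-k}\le\Big(1-\frac By\sigma\Big)(1-\sigma)^{1+(k-2)\nu}.\tag{12}$$

Direct substitution shows that $y_5<1.472$, $y_7<1.54$, and $y_k<1.68$ for all $k$. The number $B_k=y_k+1/a$ solves $e^{B_k}/B_k=2ae^{1/a}$, so it decreases with $k$. Thus $B\le2.722$. Moreover:

- for $k=5$, we have $B/y\ge1.849$ and $3\nu\ge0.91$;
- for $k\ge7$, we have $B/y\ge1.595$ and $\nu\ge0.326$.

Suppose that $\sigma\le1/4$. Then (12) implies
$$\mu\le(1-1.849\sigma)(1-\sigma)(1-0.91\sigma).$$
For $k\ge7$ this uses $(1-\sigma)^{1.63}\le(1-0.91\sigma)(1-0.72\sigma)$ and $(1-1.595\sigma)(1-0.72\sigma)\le1-1.849\sigma$. On the other hand, $E\le1.722\sigma-\sigma^2/2-\sigma^3/3$ by (11), so Lemma 7(b) gives
$$\mu\ge1-3.444\sigma+2.976\sigma^2-0.482\sigma^3-0.6\sigma^4.$$
The lower bound exceeds the upper bound by at least $\sigma(0.315-1.47\sigma+1.2\sigma^2-0.6\sigma^3)>0$, a contradiction.

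Hence $\sigma>1/4$. It follows that $u<0.8$ for $k=5$, and $u<1.01$ for all $k$.

*Step 4: Excluding the intermediate range.* We bound $\ell(q)=\mu/H(q)$ from above in terms of $u$.

Let $k=5$. By (6), $d(v)=c\chi-t(v)/2$, where $\chi=\rho(2+u)/(2c)$. So $d(v)^{-3}$ is a convex function of $t(v)\in[0,c/e]$. Bound it by its chord and apply (9) and (10):
$$\mu\le\frac u\Gamma\cdot\frac c\rho\,\Omega,\qquad\Omega=\chi^{-3}+\omega\Big[\Big(\chi-\frac1{2e}\Big)^{-3}-\chi^{-3}\Big],\qquad\omega=\frac12+\frac{eu\rho}{2c}.$$
For fixed $u$ this bound increases with $c/\rho$. By (7) we may set $c/\rho=2+1.6u$, which gives
$$\chi=\frac{2+u}{4+3.2u},\qquad\omega=\frac12+\frac{eu}{4+3.2u}.$$
The resulting function $\Omega(u)$ is increasing. From (8) and $\Gamma\ge525$ we obtain
$$\ell(q)\le\frac2{525}A(u)\,\Omega(u),\qquad A(u)=\frac{(5+4u)(15+8u)}{15+32u}.\tag{13}$$
The function $A$ is convex, so on any interval it is largest at an endpoint.

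Let $k\ge7$. Since $y\ge1.53>u$ and $a\ge6/7$, we have $1/(1-\sigma)\ge r$, where
$$r=\max\Big\{\frac43,\frac{16.18}{7+6u}\Big\}.$$
Put $z=1+0.326(r-1)$ and $g=18u/(49+28u)$. By (8) and the first inequality in (12), $1/\ell(q)\ge1.53\,r\,z^{k-2}(1/k+g)$. This expression increases along odd $k\ge7$, because $z^2\ge(1/7+g)/(1/9+g)$. Indeed, $z\ge1.2$ for $u\le1/2$, while $z\ge1.1$ and $g\ge1/7$ for $u\ge1/2$. Therefore
$$\ell(q)\le\frac1{1.53\,r\,z^5\,(1/7+g)}.\tag{14}$$
While $r>4/3$, the right side increases with $u$. Its logarithmic derivative is
$$\frac{6(1+1.63r/z)}{7+6u}-\frac{126}{(7+22u)(7+4u)}>0.$$
Once $r=4/3$, it decreases.

We compare these upper bounds with (8). In the table, the third column comes from (13) or (14). The fourth is $u-\log(1+au)$ at the left endpoint, with $a$ replaced by $1$ when $k\ge7$. The last two columns follow from the monotonicity of $H$ and $\ell$. Every entry is rounded in the safe direction.

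| $k$ | range of $u$ | $\ell(q)\le$ | $H(q)\ge$ | $q\ge$ | $\ell(q)\ge$ |
|---|---|---|---|---|---|
| $5$ | $[0.66,0.80]$ | 0.992 | 0.236 | 0.062 | 1.000 |
| $5$ | $[0.45,0.66]$ | 0.861 | 0.1425 | 0.032 | 0.874 |
| $5$ | $[0.22,0.45]$ | 0.705 | 0.0578 | 0.01 | 0.707 |
| $5$ | $[0.07,0.22]$ | 0.542 | 0.0155 | 0.002 | 0.553 |
| $5$ | $[0.03,0.07]$ | 0.426 | 0.0062 | 0.0005 | 0.464 |
| $\ge7$ | $[0.57,1.01]$ | 0.827 | 0.1189 | 0.025 | 0.833 |
| $\ge7$ | $[0.26,0.57]$ | 0.612 | 0.0288 | 0.0044 | 0.619 |
| $\ge7$ | $[0.08,0.26]$ | 0.428 | 0.0030 | 0.0003 | 0.438 |
| $\ge7$ | $[0.03,0.08]$ | 0.355 | 0.00044 | 0.000039 | 0.358 |

Each row is contradictory. Hence $u\le0.03$.

*Step 5: Recovering the two blocks.* Let $U=W/\rho$ and $D(v)=d(v)/\rho$. From (6), (7) and (9),
$$U\le2.06,\qquad D\ge1-\frac1e>0.63,\qquad\|D-1\|_2^2\le\frac{2.06\,u}{8e}<0.0534^2.$$
Also $\rho^{k-1}\ge1.47(e^{1.47}/2.06)^{k-1}>29$. Hence $\operatorname{tr}U^k=u/\rho^{k-1}<0.0011$.

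Let $\lambda_+\ge1$ and $-\lambda_-$ be the extreme eigenvalues of $U$. Take unit eigenfunctions $h$ and $\phi$, with $\int h\ge0$. The squared eigenvalues sum to $\iint U^2\le2.06$. The bound on the trace therefore forces $1.06\,\lambda_-^{k-2}\ge0.9989$, so $\lambda_-^2\ge0.96$. Consequently
$$U=\lambda_+h\otimes h-\lambda_-\phi\otimes\phi+R,\qquad\|R\|_2^2\le0.1.$$

On $h^\perp$ the operator $\mathrm{Id}-U$ is at least $1-\sqrt{0.1}$, and $(\mathrm{Id}-U)1=1-D$. So the component of $1$ orthogonal to $h$ has norm at most $0.08$. Equivalently, $h$ has standard deviation at most $0.08$, and then $\int h\ge0.996$. The row $U_v=U(v,\cdot)$ has variance at most $D(v)(2.06-D(v))$. It follows that
$$\lambda_+h(v)=\langle U_v,h\rangle\ge0.996D(v)-0.08\sqrt{D(v)(2.06-D(v))}\ge0.875D(v).$$

Split $[0,1]$ into the sides $\{\phi\ge0\}$ and $\{\phi<0\}$. For $v,v'$ on the same side, the contribution of $\phi$ to $U^{(k-1)}$ is nonnegative, so
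$$U^{(k-1)}(v,v')\ge\lambda_+^2h(v)h(v')+\langle U_v,R^{k-3}U_{v'}\rangle\ge0.765D(v)D(v')-0.206\sqrt{D(v)D(v')}>0.173.$$
By (5), $w=W/c$ is at most $e^{-5}$ on same-side pairs.

Let $\psi(w)=w(1+\frac12\log\frac1w)$. It is increasing and concave on $[0,1]$, with $\psi(1)=1$ and $\psi(e^{-5})<0.024$. By (6) and (7),
$$\int\psi(w(v,v'))\,dv'=\frac{\rho(2+u)}{2c}\ge0.4927\quad\text{for all }v.\tag{15}$$
Thus each side has measure at most $0.52$. By Jensen's inequality, the average $\bar w$ of any row over the opposite side satisfies $\psi(\bar w)\ge0.923>\psi(0.85)$. Lemma 6(a) and (b) now show that $w$ is constant on blocks, with values $w_1,w_2\le\delta$ inside the sides and $w_\times\ge0.99$ across.

It remains to show that the sides are equal. Let their measures be $\frac12\pm z$, and put $Y_i=\log(1/w_i)$. The expression for $Y_2$ given by (5) is obtained from that for $Y_1$ by exchanging $w_1$ with $w_2$ and $z$ with $-z$. Hence
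$$|Y_1-Y_2|\le L\big(|w_1-w_2|+2|z|\big)\le L\delta|Y_1-Y_2|+2L|z|,$$
and so $|Y_1-Y_2|\le3L|z|$. The derivative of $\psi(e^{-Y})$ has absolute value at most $e^{-Y/2}$. Therefore $|\psi(w_1)-\psi(w_2)|\le3L\sqrt\delta\,|z|\le0.3|z|$.

Equating the left side of (15) for points on the two sides gives
$$z\big(2\psi(w_\times)-\psi(w_1)-\psi(w_2)\big)=\tfrac12\big(\psi(w_1)-\psi(w_2)\big).$$
The coefficient of $z$ exceeds $1$, so $z=0$. Lemma 6(c) finishes the proof. $\square$

## 7. A Fixed Number of Edges and Proof of Theorem 3

Write $P_m=\mathbb P(G(n,m)\in\mathcal P)$, which decreases with $m$.

*Proof of (a).* The probability that $G(n,p)$ has exactly $m=(b+o(1))M$ edges is $\exp(M(s(b)-c+o(1)))$. So for every $c$, Theorem 2 gives
$$\log P_m\le M\big(\max\Phi_c-s(b)+o(1)\big).\tag{16}$$
For $b$ in either range, choose $c\ne c^*$ whose maximizer $W$ has density $b$. By concentration of the edge count, equality holds in (16) along some sequence $m=(b+o(1))M$. Applying this to densities slightly above $b$, and using the monotonicity of $P_m$, gives equality for $m=\lfloor bM\rfloor$. Hence
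$$I(b)=\iint\frac Wb\log\frac Wb+\frac{\operatorname{tr}W^k}{kb}.$$
For the constant kernel this is $\gamma$. For $W_c$ it is (2) with $\theta=\theta_c$, and (1) gives $\operatorname{artanh}\theta_c=(b\theta_c)^{k-1}$.

To identify the root, put $Y=2\operatorname{artanh}\theta$. The function $\operatorname{artanh}(\theta)/\theta^{k-1}$ has positive derivative when $\sinh Y>(k-1)Y$, and in particular when $Y\ge k$. Since $b\theta_c\ge0.49c>2$, the root $\theta_c$ lies in this range. It is therefore the largest root. $\square$

*Proof of (b).* The $C_k$-free process repeatedly adds a uniformly random edge that closes no $k$-cycle. Bohman and Keevash (2010) proved that, with high probability, for all $i=O(M)$ the number of available edges after $i$ steps is $(1+o(1))\binom n2\exp(-(2i/n)^{k-1}/n)$. Counting the trajectories and dividing by $m!$ gives, for $m=\Theta(M)$,
$$\mathbb P\big(G(n,m)\text{ has no }k\text{-cycle}\big)\ge\exp\Big(-\frac{(2m/n)^k}{2k}-o(m)\Big).\tag{17}$$

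Now place $0.03m$ edges in a bipartite graph with equal sides on $0.007n$ vertices. Place the other $0.97m$ edges in a $C_k$-free graph on the remaining vertices. Applying (17) to the second part shows that, for the property of having no $k$-cycle and $k\ge15$,
$$I(b)\le0.03\log\frac{0.03}{0.007^2/2}+0.97\log\frac{0.97}{0.993^2}+\Big(\frac{0.97}{0.993}\Big)^k\gamma\le0.1974+0.7037\gamma.\tag{18}$$

The same bound holds for girth. Let $m'=\lceil(1+\zeta)m\rceil$. The expected number of cycles shorter than $k$ in $G(n,m')$ is $O(n)$, so it contains $\zeta m/k$ edge-disjoint ones with probability $e^{-\omega(m)}$. Outside this event, deleting $m'-m$ edges destroys all of them. A union bound over the retained edges gives
$$\binom{m'}mP_m\ge\mathbb P\big(G(n,m')\text{ has no }k\text{-cycle}\big)-e^{-\omega(m)},$$
where $P_m$ refers to girth. Letting $\zeta\to0$ proves (18) in this case too.

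Regard $I$ as a function of $\gamma$. By (a), it equals $\gamma$ for small $\gamma$. By (18), it is less than $\gamma$ at $\gamma=0.67$. So it has a singularity in $(0,0.67]$.

For $k\ge15$, the range $Y\ge k$ from the proof of (a) covers all $\gamma\ge0.51$. There the right side of (2) is analytic in $\gamma$ and exceeds $\log2-10^{-5}>0.693$. It equals $I$ for large $\gamma$, whereas (18) gives $I<0.693$ at $\gamma=0.70$. So $I$ has a second singularity in $[0.70,\infty)$. $\square$

## 8. Comparison with the $C_k$-free Process

The $C_k$-free process stops after $\Theta((n^k\log n)^{1/(k-1)})$ edges (Bohman and Keevash 2010, Warnke 2014). The process that forbids all cycles of length at most $k$ stops at the same point up to logarithmic factors (Osthus and Taraz 2001). The range of Theorem 1 begins at this order of magnitude. Thus the point where these processes stop is not a barrier to uniform generation.

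Inside the window, the $C_k$-free process supplies the bound (17), which says that $I(b)\le\gamma$. By Theorem 3 this is exact for $b<x_{c^*}$. For $b>\rho_{c^*}$ it is not, since $I(b)\le\log2<\gamma$. There the typical outputs of the process form an exponentially small fraction of the $C_k$-free graphs.

We leave open the value of $I(b)$ between $x_{c^*}$ and $\rho_{c^*}$, and the number of its singularities for $5\le k\le13$.

## Appendix A. Proofs of Auxiliary Lemmas

*Proof of Lemma 3.* We may assume that $\eta$ is small. We use the container theorem (Balogh, Morris and Samotij 2015; Saxton and Thomason 2015). For every $\tau>0$, each $C_k$-free graph $G$ on $[n]$ has a subgraph $T$ with $O_\tau(n^{k/(k-1)})$ edges such that $G$ lies in a graph $f(T)$, depending only on $T$, with at most $\tau n^k$ cycles of length $k$.

Fix $\eta_1>0$ small in terms of $\eta$. By the graph removal lemma and the Erdős–Simonovits stability theorem, there are $\tau,\eta_2>0$ such that each $f(T)$ either has at most $(1-\eta_2)n^2/4$ edges, or has a partition with at most $\eta_1n^2/4$ uncut edges.

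Count graphs in units of $(n^2/4)^m/m!=e^{o(m)}\binom{\lfloor n^2/4\rfloor}m$. Since $e(T)=o(m)$, the sum over $T$ costs a factor $e^{o(m)}$. Up to this factor:

- containers of the first kind hold at most $(1-\eta_2)^m$ units;
- containers of the second kind hold at most $2^m\eta_1^{\eta m}$ units of graphs with more than $\eta m$ uncut edges;
- graphs with an unbalanced partition leaving at most $\eta m$ edges uncut account for at most $\binom m{\lfloor\eta m\rfloor}2^{\eta m}(0.96)^{(1-\eta)m}$ units.

All three bounds are $e^{-\Omega(m)}$. For every other graph, each maximum cut has the required properties. $\square$

*Proof of Lemma 4.* (a) Put $\bar d=11m/n$ and $N=|V_1||V_2|$. Run two copies of the chain, together with a stationary chain that ignores cycles, using the same pairs and coins. Except with probability $e^{-\Omega(\bar d)}$, every pair is updated in the first $n^3/2$ steps, and the unconstrained chain has maximum degree at most $2\bar d$ throughout. After those steps, both copies are subgraphs of it.

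A pair blocked in exactly one copy is joined by a path of length at most $k-2$ through an edge on which the copies differ. Each such edge accounts for $O(\bar d^{k-3})$ pairs. So, while the degree bound holds, one step multiplies the expected number of disagreements by at most
$$1-\frac{1-O(p\bar d^{k-3})}N\le1-\frac1{2N}$$
for small $\varepsilon$. This proves (a).

(b) By Harris's inequality, the event $\mathcal A$ of §5.2 has probability at least $e^{-O(d^{k-1})}\ge e^{-O(\varepsilon m)}$. Chernoff's bound then shows that $\mathbb P_\Pi(e(G)\le m)$ tends to $1$ at $d=3m/n$ and to $0$ at $d=10m/n$. Choose $\lambda$ at which it equals $1/2$.

By (a), with probability at least $1/5$ the stationary chain starts with at most $m$ edges and has more than $m$ after $n^3$ steps. It must then visit a graph with exactly $m$ edges. Thus $n^3\,\mathbb P_\Pi(e(G)=m)\ge1/5$. Finally,
$$5n^3N_\Pi\lambda^m\ge Z_\Pi=(1+\lambda)^N\mathbb P(\mathcal A)\ge\binom Nm\lambda^me^{-O(\varepsilon m)}.\qquad\square$$

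*Proof of Lemma 6.* We have $\Gamma\ge1.47e^{1.47(k-1)}\ge525$. Hence $L\le0.7\,\Gamma\log\Gamma$ and $0.4^{k-1}\ge\Gamma^{-5/8}$. The resulting bounds on $\delta$ and $L^2\delta$ hold at $\Gamma=525$ and decrease with $\Gamma$.

(a) For $v,v'$ on the same side, integrate $w_vw_{v'}\ge w_v+w_{v'}-1$ over the opposite side. This gives $w^{(2)}(v,v')\ge0.7\cdot0.48$. Therefore
$$\Gamma w^{(k-1)}(v,v')\ge\frac\Gamma{0.48}\big(0.7\cdot0.48^2\big)^{(k-1)/2}>2\Gamma\,(0.4)^{k-1}\ge2\Gamma^{3/8}.$$

(b) A walk of even length between opposite sides has a same-side step. So if $w\le\delta$ on same-side pairs, then $\exp(-\Gamma w^{(k-1)})\ge e^{-\Gamma\delta}\ge0.99$ across. With (a), this shows that the map $w\mapsto\exp(-\Gamma w^{(k-1)})$ preserves the set of block-constant functions that are at most $\delta$ inside and at least $0.99$ across. Brouwer's theorem gives a fixed point.

Suppose two solutions, both at most $\delta$ inside, differ by $D$ in supremum norm. Telescoping the product in $w^{(k-1)}$ shows that they differ by at most $\delta LD$ inside. For a crossing pair, each telescoped term either has its difference on a same-side step or contains another factor that is at most $\delta$. So they differ by at most $L\max\{\delta LD,\delta D\}$ across. Hence $D\le L^2\delta D$, and $D=0$.

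(c) For equal sides, uniqueness makes the two inside values equal, and the equation becomes (1). In the coordinates (inside value, crossing value), the Jacobian of the map is bounded entrywise in absolute value by $\begin{pmatrix}\delta L&\delta L\\L&\delta L\end{pmatrix}$. Its spectral radius is at most $\delta L+L\sqrt\delta<1$. The analytic implicit function theorem applies, and the strict inequality in (a) keeps the local branch in the region of uniqueness. $\square$

*Proof of Lemma 7.* (a) For $x\ge0$,
$$x-x\log x=\int_0^\infty\Big[\log\Big(1+\frac xs\Big)-\frac x{1+s}\Big]ds,$$
as one checks by differentiating in $x$. Suppose that $\int fg<\mu$, and write $\int fg=4q'(1-q')$ with $q'<q$. Apply the identity to $f$ and to $g$, add, and use Jensen's inequality for the logarithm:
$$2-2E\le\int_0^\infty\Big[\log\Big(1+\frac2s+\frac{4q'(1-q')}{s^2}\Big)-\frac2{1+s}\Big]ds.$$
The quadratic factors as $(1+2q'/s)(1+2(1-q')/s)$. So the right side equals $2-2(\log2-H(q'))$. This gives $H(q')\ge H(q)$, a contradiction.

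(b) We have $E=\sum_{j\ge1}\alpha_j(1-\mu)^j$ with $\alpha_j=1/(2j(2j-1))$. Thus $H(q)$ is a concave function of $\mu$ that vanishes at $0$, and so $\mu/H(q)$ is increasing.

For $j\ge2$, partial fractions give
$$\frac1{\alpha_j}\sum_{i=1}^{j-1}\alpha_i\alpha_{j-i}=\frac{2j-1}{j-1}\Big(\sum_{i<j}\alpha_i+\frac1{2j-1}\sum_{i=1}^{2j-2}\frac1i\Big).$$
This equals $3$ for $j=2$, and is at most $\frac52(\log2+\frac5{12})<3$ for $j\ge3$. Hence the series of $2E-\frac23E^2$ in powers of $1-\mu$ has first term $1-\mu$ and nonnegative coefficients. $\square$

## Appendix B. Mathematical Notations

| Notation | Meaning |
|---|---|
| $\mathbb G_{n,m,k}$ | Graphs on $[n]$ with $m$ edges and girth greater than $k$ |
| $Z_\Pi,\ \mathbb P_\Pi,\ N_\Pi$ | Total weight, weighted distribution, and $m$-edge count of such graphs crossing $\Pi$ |
| $d,\ \Lambda$ (§5) | $np$ and $d^{k-1}/n$ |
| $M,\ a,\ \gamma$ | $n^{k/(k-1)}/2$, $1-1/k$, and $b^{k-1}/k$ |
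| $\Phi_c,\ \Phi_0,\ \Phi_1$ | The variational functional, and its values at $x_c$ and $W_c$ |
| $\rho,\ t,\ u$ | Density of a kernel, $\operatorname{tr}W^k$, and $t/\rho$ |
| $E,\ q,\ \mu$ | Relative entropy of $W/\rho$, with $E=\log2-H(q)$ and $\mu=4q(1-q)$ |
| $\Gamma,\ L,\ \delta$ | $c^{k-1}$, $(k-1)\Gamma$, and $\exp(-2\Gamma^{3/8})$ |
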